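\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hmu}{\hat\mu}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The Spectral Convergence of Horizontal Diffusion Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
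\maketitle

\begin{abstract}
Horizontal Diffusion Maps (HDM) embed data sampled from a fibre bundle using eigenvectors of a graph horizontal Laplacian. Gao proved pointwise consistency of this matrix on unit tangent bundles and conjectured that its eigenvalues and eigenvectors converge. We prove this on every closed bundle with connected fibres and a bracket-generating connection, for every limit in $[0,\infty]$ of the ratio of the vertical to the horizontal bandwidth. This includes the hypoelliptic limit. If the vertical bandwidth is at least a power of the horizontal one, it suffices that the limit operator have compact resolvent. When the number of points per fibre is at most polynomial in the number of fibres, our sampling condition is sharp up to a constant factor. For bracket-generating connections we obtain rates with no logarithmic loss and with exponents independent of the step of the connection.
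\end{abstract}

\tableofcontents

\section{Introduction}

Many data sets consist of objects, such as images or surfaces, that have internal structure and can be matched to one another point by point. \emph{Horizontal Diffusion Maps} (HDM), introduced by Gao \cite{Gao}, treat the objects as fibres of a bundle and the matchings as parallel transport. A graph is built on points sampled from the fibres. A horizontal bandwidth $\epsilon$ decides which fibres are compared, and a vertical bandwidth $\delta$ decides how strictly the matchings are enforced. The eigenvectors of the resulting \emph{graph horizontal Laplacian} serve as coordinates.

The finite sampling theory in \cite{Gao} describes the action of this matrix on one fixed smooth function, on unit tangent bundles. It does not determine the eigenvectors, and spectral convergence is the first open problem listed in \cite[\S7]{Gao}. We solve that problem here.

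The main difficulty is the regime $\delta\ll\epsilon$, in which the limit is a sub-Laplacian. On $\mathrm{SO}(3)\to S^2$, one step of the random walk reaches a set of volume about $\epsilon\sqrt\delta$. Because of holonomy, a bounded number of steps reaches a set of volume at least $c\epsilon^2$. For $\delta\ll\epsilon^2$ the neighborhoods in the graph are therefore not comparable to the balls of any uniformly doubling metric.

\subsection{Related Work}

For diffusion maps \cite{CL} and related Laplacians on manifolds, spectral convergence goes back to \cite{BN}; see \cite{BIK,CG} for quantitative results. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} obtained, up to logarithms, the minimax eigenpair rate $N^{-2/(d+4)}$ from $N$ i.i.d.\ points in dimension $d$. Divol \cite{Div} removed the logarithms and extended the variance bound to metric measure spaces with coarse doubling and Poincar\'e inequalities. Armstrong and Venkatraman \cite{AV} reach the percolation threshold for Euclidean Poisson clouds, and eigenvalue fluctuations are studied in \cite{LGLS,BP}. Connection Laplacians on vector bundles of finite rank, which are elliptic, are treated in \cite{SW,BIKL}. These works use kernels adapted to metric balls. They cover neither the thin neighborhoods just described nor the dependence created by sampling many points on each fibre.

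The closest hypoelliptic result is due to Lebeau and Michel \cite{LM}. They analyze the spectrum of a walk along divergence-free H\"ormander vector fields on a continuous state space, with no sampling.

We borrow several ideas. The comparison with a free nilpotent group comes from \cite{RS,LM}, and the use of a frame bundle from stochastic differential geometry \cite{Hsu}. We measure consistency in a discrete $H^{-1}$ norm, as in \cite{GLV,Div}. Matrix concentration relative to an energy form is the mechanism of spectral sparsification \cite{SS}. The last step follows the classical theory of spectral approximation \cite{Cha,Osb}.

\subsection{Main Contribution}

Sample $N_B$ fibres over a base of dimension $d$, and $N_F\ge1$ points on each fibre, which has dimension $n$. All our results are governed by
\begin{equation}
N_*:=N_B\,\epsilon^{d/2}\min\{1,\,N_F\,\delta^{n/2}\}.
\end{equation}
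If $N_*\ge C_0\log(1/(\epsilon\delta))$, eigenvalues and eigenvectors converge (Theorem~\ref{thm:spec}). Apart from the bias, the eigenvector error is of order $N_*^{-1/2}$ and the eigenvalue error is of order $N_B^{-1/2}+N_*^{-1}$ (Theorem~\ref{thm:rate}). Parallel transport need not be isometric, and the kernel need not be symmetric. We also extend the pointwise estimate \cite[Theorem 9]{Gao} to general bundles, with a smaller error (Theorem~\ref{thm:point}). Theorem~\ref{thm:sharp} shows in what sense the sampling condition and the term $N_*^{-1/2}$ cannot be improved.

The main new step is Lemma~\ref{lem:stab}. It shows that every vector of low energy on the graph is close to a function of low energy on the bundle, even when the degrees are only logarithmic and the neighborhoods are thin.

Section~\ref{sec:set} fixes the setting, Section~\ref{sec:res} states the results, and Section~\ref{sec:disc} lists what remains open. The proofs are in the appendices.

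\section{Horizontal Diffusion on Fibre Bundles}\label{sec:set}

\subsection{The Bundle and the Sample}

Let $\pi:E\to M$ be a Riemannian submersion of closed connected manifolds, with connected fibres $F_x$ and with $d=\dim M\ge1$, $n=\dim F_x\ge1$. Write $TE=HE\oplus VE$ and $\nabla=\nabla^H+\nabla^V$ for the horizontal and vertical splitting. For nearby $x,y\in M$, the parallel transport $P_{yx}:F_x\to F_y$ is defined by lifting the minimizing geodesic horizontally. The connection $HE$ is \emph{bracket generating} if horizontal vector fields and their iterated brackets span $TE$ everywhere. The largest bracket length needed is its \emph{step}.

Let $\mu=p\,d\mathrm{vol}_E$ be a probability measure with $p$ smooth and positive, and let $\mu_x$ be its conditional law on $F_x$. As in \cite{Gao}, draw $x_1,\dots,x_{N_B}$ i.i.d.\ from $\pi_*\mu$. Given these, draw points $z_{i,s}\sim\mu_{x_i}$, $1\le s\le N_F$, independently. Put
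\[
\hmu_i=\frac1{N_F}\sum_s\delta_{z_{i,s}},\qquad \hmu=\frac1{N_B}\sum_i\hmu_i .
\]

\subsection{Graph Horizontal Laplacians}

Let $K\ge0$ be smooth on $[0,\infty)^2$ and supported in $[0,1]^2$, with $K(0,0)>0$. Normalize it so that $K(|\xi|^2,|\zeta|^2)$ is a probability density on $\R^d\times\R^n$. Let $2c_H$ and $2c_V$ be the variances of $\xi_1$ and $\zeta_1$ under this density. For $a\in F_x$ and $b\in F_y$ set
\begin{gather}
k^0(a,b)=\epsilon^{-d/2}\delta^{-n/2}K\Big(\frac{d_M^2(x,y)}{\epsilon},\frac{d_{F_y}^2(P_{yx}a,b)}{\delta}\Big),\label{eq:k}\\
k(a,b)=(1-\theta)k^0(a,b)+\theta k^0(b,a),\qquad\theta\in\{0,\tfrac12\}.\notag
\end{gather}
The choice $\theta=0$ is the kernel of the coupled diffusion operator of \cite{Gao}. The choice $\theta=\frac12$ gives the symmetric weights that the HDM algorithm requires. The two agree when parallel transport is isometric.

A prime on an integral means that pairs $a,b$ from the same sampled fibre are omitted. Fix $\alpha\in[0,1]$ and define, on the sample,
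\begin{gather*}
\hat q(a)=\int' k(a,b)\,d\hmu(b),\qquad \hat\omega(a,b)=\hat q(a)^{-\alpha}\hat q(b)^{-\alpha},\qquad \hat D(a)=\int'(\hat\omega k)(a,b)\,d\hmu(b),\\
\hat H\phi(a)=\frac1{\hat D(a)}\int'(\hat\omega k)(a,b)\phi(b)\,d\hmu(b),\qquad \hat L=\frac{I-\hat H}{\epsilon}.
\end{gather*}
Thus $\epsilon\hat L$ is the random-walk graph horizontal Laplacian. Replacing $\hmu$ by $\mu$ defines $q$, $\omega$ and $H$. For complex vectors on the sample we use
\[
(\phi,\chi)=\int\phi\bar\chi\hat D\,d\hmu,\qquad\|\phi\|^2=(\phi,\phi),\qquad
\|\phi\|_1^2=\|\phi\|^2+\frac1\epsilon\iint' k(a,b)|\phi(a)-\phi(b)|^2d\hmu\,d\hmu .
\]
Functions on $E$ are restricted to the sample without change of notation.

\subsection{The Limit Operators}

The rough horizontal Laplacian $\Delta_H$ is the sum of the second derivatives along the horizontal lifts of $d$ geodesics with orthonormal initial velocities. The difference $Z=\dv\nabla^H-\Delta_H$ is a horizontal vector field, minus the mean curvature vector of the fibres, and $\dv\nabla^V$ is the Laplacian of the fibres \cite[Appendix B]{Gao}. Let $\rho=p^{2-2\alpha}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\rho$ refer to $L^2(E,\rho\,d\mathrm{vol})$. Define
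\[
A_Hf=-c_H\big[\rho^{-1}\dv(\rho\nabla^Hf)-(1-2\theta)Zf\big],\qquad A_Vf=-c_V\,\rho^{-1}\dv(\rho\nabla^Vf).
\]

For $0\le\beta<\infty$ let $\cX=L^2(E,\rho\,d\mathrm{vol})$ and $L_\beta=A_H+\beta A_V$. For $\beta=\infty$ let $\cX$ be the subspace of functions constant on fibres, and let $L_\infty u$ be the $\rho$-weighted fibre mean of $A_Hu$. This is an elliptic operator on $M$.

In each case $L_\beta$ is realized on $\cX$ by closing its sectorial form on smooth functions. The form domain $\cX^1$ is the horizontal Sobolev space if $\beta=0$, $H^1(E)$ if $0<\beta<\infty$, and $H^1(M)$ if $\beta=\infty$. For $\theta=\frac12$ the operator is self-adjoint. If $\beta>0$ or $HE$ is bracket generating, then $L_\beta$ has compact resolvent and the generalized eigenfunctions of $L_\beta$ and $L_\beta^*$ are smooth. This follows from ellipticity or from H\"ormander's theorem \cite{Hor}.

\section{Finite Sampling Results on General Fibre Bundles}\label{sec:res}

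We consider a sequence of parameters with $\epsilon,\delta\to0$. ``With high probability'' means with probability tending to one, and $\OP$ denotes boundedness in probability.

\begin{assumption}\label{as:S}
$N_*\ge C_0\log(1/(\epsilon\delta))$. Here $C_0$ is a sufficiently large constant, depending only on the bundle, $p$, $K$, and the numbers $\beta,r$ below when they are present.
\end{assumption}

\subsection{Pointwise Convergence}

\begin{theorem}[Pointwise Rate]\label{thm:point}
Under Assumption~\ref{as:S}, for $f\in C^\infty(E)$ and any index $(i,s)$,
\[
\hat Hf(z_{i,s})=\big[f-\epsilon A_Hf-\delta A_Vf\big](z_{i,s})+O(\epsilon^2+\delta^2)+\OP\Big(\sqrt{(\epsilon+\delta)/N_*}\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:A}.

\begin{remark}
Theorem 9 of \cite{Gao} treats unit tangent bundles, with chordal distances, $\delta=O(\epsilon)$ and $N_F\asymp N_B$. Its sampling error is $N_B^{-1/2}\epsilon^{-d/4}+N_F^{-1/2}\epsilon^{-d/2}\delta^{-n/4}$. In that regime Theorem~\ref{thm:point} gains a factor $\epsilon^{1/2}$ on the first term and $\epsilon^{1/2+d/4}N_B^{-1/2}$ on the second. (For $\alpha=0$ the factor $\epsilon^{1/2}$ already appears in Gao's proof.)
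\end{remark}

\subsection{Spectral Convergence}

\begin{assumption}\label{as:H}
$\delta/\epsilon\to\beta\in[0,\infty]$. If $\beta=0$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $HE$ is bracket generating;
\item[(b)] $L_0$ has compact resolvent (equivalently, $\cX^1\subset\cX$ is compact), and $\delta\ge\epsilon^r$ for a fixed integer $r$.
\end{enumerate}
\end{assumption}

Some hypothesis is needed at $\beta=0$. On a Riemannian product with constant $p$, every eigenvalue of $L_0$ has infinite multiplicity. From now on $L=L_\beta$.

\begin{theorem}[Spectral Convergence]\label{thm:spec}
Suppose Assumptions~\ref{as:S} and~\ref{as:H} hold. Let $\mathsf D\subset\mathbb C$ be an open disc whose boundary misses the spectrum of $L$. With high probability, $\partial\mathsf D$ misses the spectrum of $\hat L$, and $\hat L$ and $L$ have the same number of eigenvalues in $\mathsf D$, counted with algebraic multiplicity. The corresponding spectral projections $\hat\Pi$ and $\Pi$ satisfy
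\[
\|\hat\Pi u-u'\|\longrightarrow\|\Pi u-u'\|_\rho\quad\text{in probability, for all smooth }u,u'\in\cX .
\]
With high probability, the whole spectrum of $\hat L$ also lies in a fixed region $\{\operatorname{Re}\lambda\ge0,\ |\operatorname{Im}\lambda|\le C(1+\operatorname{Re}\lambda)\}$.
\end{theorem}

In particular, for $\theta=\frac12$ the $j$-th eigenvalue of $\hat L$ converges to that of $L$, for every $j$. To state rates, define the bias
\[
\kappa=\epsilon+|\delta/\epsilon-\beta|\quad\text{if }\beta<\infty,\qquad\qquad\kappa=\delta+\epsilon/\delta\quad\text{if }\beta=\infty .
\]

\begin{theorem}[Rates]\label{thm:rate}
In Theorem~\ref{thm:spec}, suppose that $\beta>0$ or that $HE$ is bracket generating. Let $\mathsf D$ contain a single eigenvalue $\lambda$ of $L$, of algebraic multiplicity $m$, and let $\hat\lambda_1,\dots,\hat\lambda_m$ be the eigenvalues of $\hat L$ in $\mathsf D$. Then, for every $u\in\operatorname{ran}\Pi$,
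\begin{align}
\|\hat\Pi u-u\|&=\OP\big(\kappa+N_*^{-1/2}\big),\label{eq:vec}\\
\Big|\frac1m\sum_{j}\hat\lambda_j-\lambda\Big|&=\OP\big(\kappa+N_B^{-1/2}+N_*^{-1}\big).\label{eq:val}
\end{align}
If $\beta<\infty$, then \eqref{eq:vec} holds in the energy norm $\|\cdot\|_1$. If $\lambda$ is semisimple, as it always is for $\theta=\frac12$, then \eqref{eq:val} holds for each $\hat\lambda_j$.
\end{theorem}

\begin{remark}
Take a bracket-generating connection, $\delta=\epsilon^2$ and $N_F\ge\epsilon^{-n}$. The choice $\epsilon=N_B^{-2/(d+4)}$ recovers the eigenfunctions of the sub-Laplacian $L_0$ in energy norm at rate $N_B^{-2/(d+4)}$. The choice $\epsilon=N_B^{-2/(d+2)}$ gives the rate $N_B^{-2/(d+2)}+N_B^{-1/2}$ in \eqref{eq:val}. These exponents involve only the dimension of the base.
\end{remark}

\begin{corollary}[Inexact Correspondences]\label{cor:noise}
Let $\theta=\frac12$. Suppose the base and fibre distances in \eqref{eq:k} are replaced by estimates, which may depend on the whole sample. If their errors are at most $\tau\sqrt\epsilon$ and $\tau\sqrt\delta$ respectively, with $\tau\to0$, then Theorems~\ref{thm:spec} and~\ref{thm:rate} hold with $\kappa+\tau$ in place of $\kappa$.
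\end{corollary}

Chordal distances in an isometric embedding correspond to $\tau=O(\epsilon+\delta)$. These three results are proved in Appendix~\ref{app:C}.

\subsection{Sharpness}

If $N_F\le N_B^A$ and $N_*\ge1$, then $\log(1/(\epsilon\delta))\le C_A\log N_B$. In this range Assumption~\ref{as:S} follows from $N_*\ge C\log N_B$, and part (i) below shows that this is the true threshold up to the constant. Part (ii) shows that outside this range the dependence on $\delta$ cannot be dropped from the logarithm.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] There is $c_0>0$ such that, if $N_B\to\infty$ and $N_*\le c_0\log N_B$, then with high probability the graph has an isolated vertex, so that $\hat L$ is undefined.
\item[(ii)] On the unit tangent bundle of $S^2$ with constant $p$, there are parameters with $\beta=0$ and $N_*/\log N_B\to\infty$ for which spectral convergence fails, although the graph is connected with high probability.
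\item[(iii)] In Theorem~\ref{thm:rate}, let $\alpha=0$, $\beta<\infty$ and $\kappa=O(N_*^{-1/2})$. Let $Lu=\lambda u$ with $\nabla^Hu\not\equiv0$. With probability bounded away from zero,
\[
\|\hat Hu-Hu\|\ge c\sqrt{\epsilon/N_*}\qquad\text{and}\qquad\|\hat\Pi u-u\|_1\ge cN_*^{-1/2}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:D}.

\section{Discussion and Future Work}\label{sec:disc}

The low spectrum of the graph horizontal Laplacian recovers the sub-Riemannian geometry of $E$ when $\delta\ll\epsilon$, a Riemannian geometry of $E$ when $\delta\asymp\epsilon$, and the geometry of $M$ when $\delta\gg\epsilon$. These are the three patterns observed numerically on $\mathrm{SO}(3)$ in \cite[\S5.2]{Gao}. We have not settled the following questions.
\begin{enumerate}
\item[1)] \emph{Degenerate connections.} When $L_0$ has essential spectrum, do the eigenvalues below it converge? Is the bound $\delta\ge\epsilon^r$ needed in Assumption~\ref{as:H}(b)?
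\item[2)] \emph{Very small vertical bandwidths.} When $1/\delta$ is superpolynomial in $N_B$, there is a gap between Assumption~\ref{as:S} and the example in Theorem~\ref{thm:sharp}(ii).
\item[3)] \emph{Other lower bounds.} Theorem~\ref{thm:sharp}(iii) concerns the energy norm. We do not claim that \eqref{eq:vec} is optimal in $\|\cdot\|$, or that \eqref{eq:val} is optimal.
\end{enumerate}

\appendix

\section{Kernel Estimates and Proof of Theorem~\ref{thm:point}}\label{app:A}

Throughout the appendices, $h=\sqrt\epsilon$ and $\eta=\sqrt\delta$ are sufficiently small, and $c,C$ are positive constants independent of $h,\eta,N_B,N_F$. We write $\phi_a=\phi(a)$ and $k_{ab}=k(a,b)$. The symbols $dz,dy$ denote volume on $E$, and $\iint'$ is always taken against $d\hmu(a)\,d\hmu(b)$.

For $a\in F_x$, let $B_R(a)$ be the set of $b$ with $d_M(x,\pi b)<Rh$ and $d_{F_{\pi b}}(P_{\pi b,x}a,b)<R\eta$. Write $a\sim_Rb$ if $b\in B_R(a)$ or $a\in B_R(b)$, and put
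\[
w_R(a,b)=h^{-d}\eta^{-n}\mathbf 1\{a\sim_Rb\}.
\]
Parallel transport over a distance $O(h)$ is $(1+O(h))$-bi-Lipschitz. Hence $a\sim_Rb$ implies $b\in B_{2R}(a)$. For each fixed $R$ and some $r_0\in(0,1]$, it follows that
\begin{gather}
\int w_R(a,\cdot)\,d\mu_x\le Ch^{-d}\ \ (x\in M),\qquad c\le\int w_R(a,\cdot)\,d\mu\le C,\label{eq:w}\\
cw_{r_0}\le k\le Cw_1,\qquad|k_{ab}-k_{ba}|\le Ch\,w_1(a,b).\label{eq:kw}
\end{gather}

Let $\cK f=\int k(\cdot,y)f(y)\,dy$, let $\cK^\dagger$ be its transpose, and put $p_\alpha=pq^{-\alpha}$. Then $Hf=\cK(p_\alpha f)/\cK p_\alpha$. Its adjoint for the weight $p_\alpha\cK p_\alpha$ is $H^*f=\cK^\dagger(p_\alpha f)/\cK p_\alpha$.

\begin{lemma}\label{lem:exp}
For $f\in C^\infty(E)$, uniformly on $E$ and for any ratio $\delta/\epsilon$,
\[
(I-H)f=\epsilon A_Hf+\delta A_Vf+O(\epsilon^2+\delta^2).
\]
If $f$ is constant on fibres, the remainder is $O(\epsilon^2+\epsilon\delta)$. The same statements hold for $H^*$, with the $\langle\cdot,\cdot\rangle$-adjoint $A_H^*$ in place of $A_H$.
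\end{lemma}

\begin{proof}
Let $a\in F_x$ and $y=\exp_x(h\xi)$. In $\int k^0(a,b)f(b)\,db$ substitute $b=\exp^{F_y}_{P_{yx}a}(\eta\zeta)$. In $\int k^0(b,a)f(b)\,db$ substitute $b=P_{yx}\exp_a^{F_x}(\eta\zeta)$. Both become integrals of smooth functions of $(a,h\xi,\eta\zeta)$ against $K(|\xi|^2,|\zeta|^2)$. So they are smooth in $(a,h,\eta)$ near $h=\eta=0$, and even in each of $h$ and $\eta$. The same is then true of $q$, $Hf$ and $H^*f$.

Taylor's formula, as in \cite[Lemma 15]{Gao}, shows that the first integral equals $f$ at $h=\eta=0$. Its coefficients of $\epsilon$ and $\delta$ are $c_H\Delta_Hf$ and $c_V\dv\nabla^Vf$, up to terms of order zero in $f$. The coefficients of the second integral are the transposes of these. Up to order zero, transposition replaces $\dv\nabla^H-Z$ by $\dv\nabla^H+Z$. The terms of order zero cancel in $\cK(p_\alpha f)/\cK p_\alpha$, and $p_\alpha\to p^{1-\alpha}$. This gives the expansion of $H$. Since $p_\alpha\cK p_\alpha\to\rho$, the coefficients for $H^*$ are the adjoints.

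At $h=0$ the operators $\cK$ and $\cK^\dagger$ coincide and act within fibres. Thus $(I-H)f$ and $(I-H^*)f$ vanish at $h=0$ when $f$ is constant on fibres, which gives the smaller remainder.
\end{proof}

We say that nonnegative quadratic forms $(Q_z)_{z\in E}$ are \emph{controlled} by a form $\cQ$ if, for all $z\in E$ and $x\in M$,
\[
Q_z\le Ch^{-d}\eta^{-n}\cQ,\qquad\int Q_z\,d\mu_x(z)\le Ch^{-d}\cQ,\qquad\int Q_z\,d\mu(z)\le C\cQ .
\]
By \eqref{eq:w}, for any measure $\nu$ and nonnegative forms $Q'_y$,
\begin{equation}\label{eq:ctrl}
\int w_R(z,y)Q'_y\,d\nu(y)\quad\text{is controlled by}\quad\int Q_y'\,d\nu(y).
\end{equation}

\begin{lemma}\label{lem:bern}
Let $(Q_z)$ be controlled by $\cQ$ on a space of dimension $m$, and let $0<t\le1$. With probability at least $1-4me^{-ct^2N_*}$,
\[
-t\cQ\le\int Q_z\,d(\hmu-\mu)(z)\le t\cQ .
\]
\end{lemma}

\begin{proof}
After dividing out its null space, we may take $\cQ=I$. We use the matrix Bernstein inequality \cite{Tro}: a sum of independent centered symmetric $m\times m$ matrices $X_j$, with $\|X_j\|\le R$ and $\|\sum\EE X_j^2\|\le v$, has norm exceeding $t$ with probability at most $2m\exp(-t^2/(2v+2Rt/3))$.

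Center the matrices $N_B^{-1}\int Q_z\,d\mu_{x_i}$ and apply this. They lie between $0$ and $(C/N_*)I$, and their means sum to at most $CI$, so $R,v\le C/N_*$. Now condition on base points for which the deviation is at most $t/2$. The matrices $(N_BN_F)^{-1}Q_{z_{i,s}}$ are then independent and satisfy the same two bounds. A second application finishes the proof.
\end{proof}

Partition $E$ into at most $C(h\eta)^{-d-n}$ Borel \emph{cells} of positive volume and diameter at most $h\eta$. Let $\cV$ be the space of functions constant on cells. Let $\bar w_R$ be the maximum of $w_{R/2}$ on each product of two cells. It is symmetric, and $w_{R/2}\le\bar w_R\le w_R$ because $h\eta=o(\min\{h,\eta\})$.

Split the fibres into two halves, with normalized empirical measures $\hmu_{\rm I}$ and $\hmu_{\rm II}$. Apply Lemma~\ref{lem:bern} with $m=1$ to $\bar w_{r_0}(z,\cdot)$ and $\bar w_4(z,\cdot)$, for one $z$ in each cell. Under Assumption~\ref{as:S}, with high probability,
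\begin{equation}\label{eq:deg}
\int\bar w_{r_0}(z,\cdot)\,d\hmu_\bullet\ge c,\qquad\int w_2(z,\cdot)\,d\hmu_\bullet\le C\qquad(z\in E,\ \bullet={\rm I},{\rm II}).
\end{equation}
Then $c\le\hat q,\hat D\le C$, so $\|\cdot\|$ is equivalent to the norm $\|\cdot\|_{\hmu}$ of $L^2(\hmu)$.

For a deterministic kernel with $|G|\le Cw_1$, put $e_G(a)=\int'G_{ab}\,d\hmu(b)-\int G_{ab}\,d\mu(b)$. In particular $e_k=\hat q-q$. For fixed $a$, \eqref{eq:w} gives
\begin{equation}\label{eq:one}
\EE\Big|\int G_{ab}\,d\hmu_j(b)\Big|^2=\Big(1-\frac1{N_F}\Big)\EE\Big|\int G_{ab}\,d\mu_{x_j}(b)\Big|^2+\frac1{N_F}\int|G_{ab}|^2d\mu(b)\le\frac{CN_B}{N_*}.
\end{equation}
The $\hmu_j$ are i.i.d.\ with mean $\mu$, and omitting one fibre creates a bias $O(1/N_B)$. Therefore
\begin{equation}\label{eq:var}
\EE\|e_G\|_{\hmu}^2\le C/N_* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
The kernel $G_{ab}=k_{ab}q_b^{-\alpha}(f_b-Hf(a))/(h+\eta)$ satisfies $|G|\le Cw_1$ and $\int G_{ab}\,d\mu(b)=0$. Consider the event that $c\le\hat q\le C$ and $\sup_z\int w_1(z,\cdot)\,d\hmu\le C$. On it,
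\[
|\hat Hf(a)-Hf(a)|\le C(h+\eta)\Big(|e_G(a)|+\int w_1(a,b)|e_k(b)|\,d\hmu(b)\Big).
\]
By Schur's test and \eqref{eq:var}, the expectation of $\|\hat Hf-Hf\|_{\hmu}^2$ on this event is at most $C(\epsilon+\delta)/N_*$. The event has high probability. It is also invariant under relabeling the fibres and the points in each fibre, so the same bound holds at each $z_{i,s}$. Now apply Lemma~\ref{lem:exp}.
\end{proof}

\section{The Geometry of Horizontal Steps}\label{app:B}

Equip $HE\cong\pi^*TM$ with the pulled-back Levi-Civita connection, and $VE$ with the vertical part of the Levi-Civita connection of $E$. Let $\varpi:\tilde E\to E$ be the compact $O(d)\times O(n)$ bundle of adapted orthonormal frames, with a fixed smooth volume. Let $Y_j$ be the vector field on $\tilde E$ that moves along the $j$-th frame vector and transports the frame in parallel. For $\xi=(\xi^H,\xi^V)\in\R^d\times\R^n$, put $|\xi|=\max\{|\xi^H|,|\xi^V|\}$ and
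\[
\Phi_\xi=\exp\Big(h\sum_{j\le d}\xi_jY_j+\eta\sum_{j>d}\xi_jY_j\Big).
\]
For bounded $\xi$ these flows distort volume by bounded factors.

Fix a frame $\tilde z$ over $z\in F_x$. The map $\xi\mapsto\varpi\exp(\xi\cdot Y)\tilde z$ has isometric differential at $0$. For fixed $\xi^H$ it takes values in the fibre over $x'=\exp_x\xi^H$, and it sends $\xi^V=0$ to $P_{x'x}z$. Hence, for any ratio $\eta/h$, the set $\{\varpi\Phi_\xi\tilde z:|\xi|<R\}$ lies between $B_{R/2}(z)$ and $B_{2R}(z)$, and for $f\ge0$
\begin{equation}\label{eq:chart}
c\int w_{R/4}(z,y)f(y)\,dy\le\int_{|\xi|<R}f(\varpi\Phi_\xi\tilde z)\,d\xi\le C\int w_{2R}(z,y)f(y)\,dy .
\end{equation}
Define the continuum energy
\[
\cE(g)=\iint w_1(z,y)|g(z)-g(y)|^2\,dy\,dz .
\]

\begin{lemma}\label{lem:chain}
For fixed $R,R'>0$ and all $f,g\in L^2(E)$,
\[
\iint w_R(z,y)|g(z)-g(y)|^2dy\,dz\le C\iint w_{R'}(z,y)|f(z)-g(y)|^2dy\,dz .
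\]
\end{lemma}

\begin{proof}
By \eqref{eq:chart}, the left side is at most $C\int_{\tilde E}\int_{|\xi|<4R}|g(\varpi\Phi_\xi\tilde z)-g(\varpi\tilde z)|^2$. Choose an even integer $l\ge8R/R'$ and write $\Phi_\xi=(\Phi_{\xi/l})^l$. Telescope along the intermediate points, using $g$ at the even ones and $f$ at the odd ones. After a change of variable in $\tilde z$, each of the $l$ terms is bounded by the right side, by \eqref{eq:chart} and the symmetry of $w_{R'}$.
\end{proof}

The next lemma says that a change in two initial steps can be compensated by adjusting a bounded number of later steps. For $\bxi=(\xi_1,\dots,\xi_\ell)\in(\R^{d+n})^\ell$, write $\Phi_{\bxi}=\Phi_{\xi_\ell}\circ\dots\circ\Phi_{\xi_1}$.

\begin{lemma}\label{lem:rep}
Let $\eta\le h$. Suppose that $HE$ is bracket generating of step at most $r$, or that $\eta\ge h^r$. There are $\ell$, $C$ and a closed Euclidean ball $U\subset\{\bxi:\max_i|\xi_i|<1\}$, independent of $h,\eta,\tilde z$, such that $\mathcal F(\bsi,\bxi)=\varpi\Phi_{\bxi}\Phi_{\sigma_2}\Phi_{\sigma_1}\tilde z$ satisfies
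\[
\partial_{\bsi}\mathcal F=(\partial_{\bxi}\mathcal F)\,\Theta\qquad\text{on }\{|\sigma_1|,|\sigma_2|\le1\}\times U
\]
for a matrix function $\Theta$ with $\|\Theta\|_{C^1}\le C$.
\end{lemma}

\begin{proof}
Put $X_j=Y_j$ for $j\le d$ and $X_j=(\eta/h)Y_j$ for $j>d$. These fields are bounded in every $C^m$ norm, and $\Phi_\xi=\exp(h\,\xi\cdot X)$. Let $\mathfrak n$ be the free nilpotent Lie algebra of step $r$ on $d+n$ generators, viewed as the Lie polynomials of degree at most $r$. Substituting $hX_j$ for the generators defines a linear map $\iota$ from $\mathfrak n$ to vector fields on $\tilde E$.

In the simply connected group of $\mathfrak n$, the products $\mathcal P(\bxi)=e^{\xi_1}\cdots e^{\xi_\ell}$, $\ell\ge1$, exhaust the group. By Sard's theorem, for some $\ell$ the map $\mathcal P$ is a submersion on a closed ball $U$. By the dilations of the group, $U$ can be placed as required. Put $\mathcal P'=e^{\sigma_1}e^{\sigma_2}\mathcal P(\bxi)$. For each coordinate $t$ of $(\bsi,\bxi)$, let $\Omega_t^0=\mathcal P'^{-1}\partial_t\mathcal P'\in\mathfrak n$. When $t$ is a coordinate of $\bxi$, this equals $\mathcal P^{-1}\partial_t\mathcal P$, and these elements span $\mathfrak n$.

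The $t$-derivative of $\Phi_{\bxi}\Phi_{\sigma_2}\Phi_{\sigma_1}\tilde z$ is the value of a vector field $W_t$ at the endpoint. If $t$ is the $j$-th entry of a step $\xi$, Duhamel's formula gives $W_t$ as $\int_0^1(\Phi_{s\xi})_*(hX_j)\,ds$, pushed forward by all later steps. Expand each push-forward in $h$ by Taylor's formula, using the series $(\exp X)_*\sim e^{-\operatorname{ad}X}$. The same computation is exact for left-invariant fields on the group, where it yields $\Omega_t^0$. Thus
\[
W_t=\iota(\Omega_t^0)+h^{r+1}W_t',
\]
with $W_t'$ bounded in $C^1$ jointly in the point and the parameters.

At the endpoint we can write $d\varpi(h^rW'_t)=d\varpi\,\iota(\Omega'_t)$, with $\Omega'_t(\bsi,\bxi)\in\mathfrak n$ bounded in $C^1$. If $\eta\ge h^r$, expand $d\varpi W_t'$ in the basis $d\varpi Y_j$ and use that $h^r/h$ and $h^r/\eta$ are bounded. In the bracket-generating case, every horizontal field on $E$ is $\varpi$-related to a $C^\infty(\tilde E)$-combination of $Y_1,\dots,Y_d$. So the brackets of $Y_1,\dots,Y_d$ of lengths $l\le r$ project onto $TE$. Expand in these, using a smooth right inverse, and use $h^{r-l}\le1$.

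We obtain $\partial_t\mathcal F=d\varpi\,\iota(\Omega_t)$ with $\Omega_t=\Omega_t^0+h\Omega_t'$. For small $h$, the matrix $\Omega_{\bxi}$ whose columns are the $\Omega_t$ for coordinates $t$ of $\bxi$ has a right inverse $\Omega_{\bxi}^+$ bounded in $C^1$. Take $\Theta=\Omega_{\bxi}^+\Omega_{\bsi}$.
\end{proof}

For the rest of this appendix and in Appendix~\ref{app:C}, Assumption~\ref{as:H} holds. Let $w_R^{*\ell}$ denote the kernel of the $\ell$-th power of the integral operator with kernel $w_R$.

\begin{lemma}\label{lem:doe}
There are fixed $\ell,R,C$ and a Markov kernel $(\nu_z)$ on $E$ such that
\[
\nu_z(dy')\le Cw_R^{*\ell}(y,y')\,dy'\qquad\text{whenever }z\sim_2z'\sim_2y\text{ for some }z' .
\]
\end{lemma}

\begin{proof}
If $\beta>0$, then $h\le C\eta$. Every point of $B_1(z)$ is within base distance $5h$ and total distance $C\eta$ of $y$, so $B_1(z)\subset B_R(y)$ for a fixed $R$. Take $\ell=1$ and let $\nu_z$ be uniform on $B_1(z)$.

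If $\beta=0$, use Lemma~\ref{lem:rep}, with $r+1$ in place of $r$ in case (b). Let $U_0$ be the ball concentric with $U$ of half the radius. For $|\sigma_i|\le c_1$ with $c_1$ small, solve $\dot\bxi(s)=-\Theta(s\bsi,\bxi(s))\bsi$ on $[0,1]$. The time-one map sends $U_0$ injectively into $U$ with Jacobian at least $\frac12$, and $\mathcal F(s\bsi,\bxi(s))$ is constant in $s$. Hence, for $f\ge0$,
\begin{equation}\label{eq:moser}
\int_{U_0}f(\varpi\Phi_{\bxi}\tilde z)\,d\bxi\le2\int_Uf(\varpi\Phi_{\bxi}\Phi_{\sigma_2}\Phi_{\sigma_1}\tilde z)\,d\bxi .
\end{equation}
Apply this with $(h,\eta)$ replaced by $(Ah,A\eta)$, where $A=8/c_1$; in case (b), $A\eta\ge(Ah)^{r+1}$ for small $h$. Choose frames $\tilde z$ measurably, and let $\nu_z$ be the law of $\varpi\Phi_{A\bxi}\tilde z$ with $\bxi$ uniform on $U_0$. If $z\sim_2z'\sim_2y$, then $y=\varpi\Phi_{A\sigma_2}\Phi_{A\sigma_1}\tilde z$ for some $|\sigma_i|\le c_1$. Applying \eqref{eq:chart} $\ell$ times bounds the right side of \eqref{eq:moser} by $C\int w_{2A}^{*\ell}(y,y')f(y')\,dy'$.
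\end{proof}

Define a smoothing operator and two local energies by
\[
Sg(z)=\int g\,d\nu_z,\qquad\cD_y(g)=\int w_R^{*\ell}(y,y')|g(y)-g(y')|^2dy',\qquad\Gamma_z(g)=\int w_1(z,y)\cD_y(g)\,dy .
\]
Jensen's inequality with Lemma~\ref{lem:doe}, and telescoping with Lemma~\ref{lem:chain}, give respectively
\begin{equation}\label{eq:D}
|Sg(z)-g(y)|^2\le C\cD_y(g)\quad(z\sim_2z'\sim_2y),\qquad\int\cD_y(g)\,dy\le C\cE(g).
\end{equation}
If $a\sim_2z$, the first bound applies to both $Sg(a)$ and $Sg(z)$ for every $y\sim_1z$. Averaging over such $y$ gives
\begin{equation}\label{eq:osc}
\int w_1(z,y)|g(y)-Sg(z)|^2dy+\sup_{a\sim_2z}|Sg(a)-Sg(z)|^2\le C\Gamma_z(g).
\end{equation}
By \eqref{eq:ctrl}, \eqref{eq:D} and $|Sg(z)|^2\le C\int w_R^{*\ell}(z,y)|g(y)|^2dy$,
\begin{equation}\label{eq:lev}
\Gamma_z(g)\text{ is controlled by }\cE(g),\qquad|Sg(z)|^2\text{ is controlled by }\|g\|_\rho^2 .
\end{equation}

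\begin{lemma}\label{lem:cpt}
Any sequence of functions $g$, one for each choice of parameters, with $\|g\|_\rho^2+h^{-2}\cE(g)\le C$ is precompact in $L^2(E)$. Its limit points lie in $\cX^1$.
\end{lemma}

\begin{proof}
Changing $g$ by at most $h$ in $L^2$, we may assume that it is smooth. Put $\tilde g=g\circ\varpi$. By \eqref{eq:D}, $|g(y)-g(z)|^2\le C(\cD_y(g)+\cD_z(g))$ for $y\sim_2z$. Hence
\begin{equation}\label{eq:trans}
\|\tilde g\circ\Phi_\xi-\tilde g\|_{L^2(\tilde E)}\le Ch\qquad\text{for every }|\xi|<1 .
\end{equation}
Let $\Phi'$ denote the flows with $\eta$ replaced by $\eta'=\min\{h,\eta\}$. They also satisfy \eqref{eq:trans}, and Lemma~\ref{lem:rep} applies to them; if $\beta>0$, this is because $\eta'\ge h^2$. Fix a smooth probability density $\psi$ supported in the interior of $U$, and set $\tilde f=\int\psi(\bxi)\,\tilde g\circ\Phi'_{\bxi}\,d\bxi$. Differentiate in $\sigma_1$ at $\bsi=0$ and integrate by parts in $\bxi$. For $j\le d$ this gives
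\[
hY_j\tilde f=-\int\dv_{\bxi}(\psi\Theta_j)\,(\tilde g\circ\Phi'_{\bxi}-\tilde g)\,d\bxi ,
\]
where $\Theta_j$ is the $j$-th column of $\Theta$. The same formula holds for $\eta'Y_j\tilde f$ when $j>d$. Let $f(z)$ be the average of $\tilde f$ over the frames at $z$. Parallel transport of frames preserves Haar measure, so \eqref{eq:trans} yields
\[
\|f-g\|_\rho+h\|\nabla^Hf\|_\rho+\eta'\|\nabla^Vf\|_\rho\le Ch .
\]
Thus $f$ is bounded in $\cX^1$ if $\beta=0$, and in $H^1(E)$ if $\beta>0$. Both spaces embed compactly in $L^2(E)$, and limit points lie in the same space by weak compactness.

Finally let $\beta=\infty$. For a fixed vertical $\xi$, the flow $\exp(\xi\cdot Y)$ consists of $O(1/\eta)$ steps as in \eqref{eq:trans}. It therefore moves $\tilde g$ by $O(h/\eta)\to0$ in $L^2$. So limit points are constant on the connected fibres.
\end{proof}

\section{Proofs of Theorem~\ref{thm:spec}, Theorem~\ref{thm:rate}, and Corollary~\ref{cor:noise}}\label{app:C}

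Assumption~\ref{as:S} is now also in force. Put $\hat\cE(\phi)=\iint'w_{r_0}(a,b)|\phi_a-\phi_b|^2$, so that $\hat\cE(\phi)\le C\epsilon\|\phi\|_1^2$.

\begin{lemma}[Stability]\label{lem:stab}
With high probability the following holds. For all $g\in\cV$, $\|Sg\|\le C\|g\|_\rho$. For every vector $\phi$ on the sample there is $g\in\cV$ with $\|g\|_\rho\le C\|\phi\|$ and
\begin{equation}\label{eq:stab}
\cE(g)+\|\phi-Sg\|^2+\iint'w_2(a,b)|\phi_a-\phi_b|^2\le C\hat\cE(\phi).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat real functions. We work on the event \eqref{eq:deg} and write $\bar w=\bar w_{r_0}$. Each use of Lemma~\ref{lem:bern} below is in dimension at most $C(h\eta)^{-d-n}$ with $t$ a small constant, so it succeeds with high probability.

\emph{Step 1.} For $g\in\cV$ let $V_z(g)=\min_{s\in\R}\int\bar w(z,y)|g(y)-s|^2d\mu(y)$. By \eqref{eq:osc}, $V_z\le C\Gamma_z$. By Lemma~\ref{lem:chain}, with $f(z)$ the minimizing $s$, we have $\int V_z\,d\mu\ge c\cE$. So \eqref{eq:lev} and Lemma~\ref{lem:bern} give, for both halves and all $g\in\cV$,
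\begin{equation}\label{eq:step1}
\int V_z(g)\,d\hmu_\bullet\ge c\cE(g),\qquad\int\Gamma_z(g)\,d\hmu_\bullet\le C\cE(g),\qquad\int|Sg|^2d\hmu_\bullet\le C\|g\|_\rho^2 .
\end{equation}

\emph{Step 2.} Condition on a first half that satisfies its part of \eqref{eq:deg} and \eqref{eq:step1}. For $\phi$ on that half, put
\[
V'_z(\phi)=\min_{s\in\R}\int\bar w(z,a)|\phi_a-s|^2d\hmu_{\rm I}(a),\qquad\cQ(\phi)=\int V'_z(\phi)\,d\mu(z),
\]
and let $g(z)$ be the minimizing $s$. Then $g\in\cV$, and $\|g\|_\rho^2\le C\int|\phi|^2d\hmu_{\rm I}$ by Jensen's inequality. Exchanging the order of integration,
\begin{equation}\label{eq:Q1}
\cQ(\phi)=\iint\bar w(z,a)|\phi_a-g(z)|^2d\mu(z)\,d\hmu_{\rm I}(a)\ge\int V_a(g)\,d\hmu_{\rm I}(a)\ge c\cE(g).
\end{equation}
By \eqref{eq:osc}, $|\phi_a-Sg(a)|^2\le C\int\bar w(z,a)|\phi_a-g(z)|^2d\mu(z)+C\Gamma_a(g)$. With \eqref{eq:step1} and \eqref{eq:Q1}, this gives
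\begin{equation}\label{eq:Q2}
\int|\phi-Sg|^2d\hmu_{\rm I}\le C\cQ(\phi).
\end{equation}
Taking $s=Sg(z)$ and using \eqref{eq:osc} again,
\[
V'_z(\phi)\le2\int\bar w(z,a)|\phi_a-Sg(a)|^2d\hmu_{\rm I}(a)+C\Gamma_z(g).
\]
By \eqref{eq:ctrl}, \eqref{eq:lev}, \eqref{eq:Q1} and \eqref{eq:Q2}, the family $(V'_z)$ is therefore controlled by its own mean $\cQ$.

\emph{Step 3.} The second half is independent of the first. Lemma~\ref{lem:bern} gives $\int V'_z(\phi)\,d\hmu_{\rm II}\ge c\cQ(\phi)$ for all $\phi$ constant on cells. For general $\phi$, let $\phi^\circ$ be its cellwise $\hmu_{\rm I}$-mean. Then
\[
V'_z(\phi)=V'_z(\phi^\circ)+\int\bar w(z,a)|\phi_a-\phi^\circ_a|^2d\hmu_{\rm I}(a),
\]
so by \eqref{eq:deg} the inequality extends to all $\phi$. For $\phi$ on the whole sample, keep only the edges between the two halves:
\[
\hat\cE(\phi)\ge c\iint\bar w(b,a)|\phi_a-\phi_b|^2d\hmu_{\rm I}(a)\,d\hmu_{\rm II}(b)\ge c\int V'_b(\phi)\,d\hmu_{\rm II}(b)\ge c\cQ(\phi).
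\]
By \eqref{eq:Q1} and \eqref{eq:Q2}, this bounds $\cE(g)$ and the part of $\|\phi-Sg\|^2$ on the first half. For $b$ in the second half, \eqref{eq:deg} and \eqref{eq:osc} give
\[
|\phi_b-Sg(b)|^2\le C\int\bar w(b,a)\big(|\phi_b-\phi_a|^2+|\phi_a-Sg(a)|^2\big)d\hmu_{\rm I}(a)+C\Gamma_b(g).
\]
The $\hmu_{\rm II}$-integral of the right side is at most $C\hat\cE(\phi)$. For the last term of \eqref{eq:stab}, write $\phi=Sg+(\phi-Sg)$ and use \eqref{eq:osc}, \eqref{eq:step1} and \eqref{eq:deg}.
\end{proof}

From now on we work on the event of Lemma~\ref{lem:stab}. We have $(\hat L\phi,\chi)=\epsilon^{-1}\iint'\hat\omega_{ab}k_{ab}(\phi_a-\phi_b)\bar\chi_a$. The symmetric part of $k$ contributes a Dirichlet form. By \eqref{eq:kw} and \eqref{eq:stab}, the antisymmetric part contributes at most $C\|\phi\|_1\|\chi\|$. Hence
\begin{equation}\label{eq:gard}
|(\hat L\phi,\chi)|\le C\|\phi\|_1\|\chi\|_1,\qquad\operatorname{Re}(\hat L\phi,\phi)\ge c\|\phi\|_1^2-C\|\phi\|^2 .
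\end{equation}
Let $\|\phi\|_{-1}=\sup_{\chi\neq0}|(\phi,\chi)|/\|\chi\|_1$, and let $\hat L^*$ be the adjoint of $\hat L$ for $(\cdot,\cdot)$.

For smooth $u\in\cX$, put $u^\sharp=u$ if $\beta<\infty$. If $\beta=\infty$, put $u^\sharp=u+(\epsilon/\delta)u_1$, where $u_1$ has zero fibre mean and solves $A_Vu_1=Lu-A_Hu$. The right side has zero $\rho$-weighted fibre mean, so $u_1$ exists and is smooth. Define $v^\flat$ in the same way from $L^*$ and $A_H^*$. By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:sharp}
\|\epsilon^{-1}(I-H)u^\sharp-Lu\|_\infty+\|u^\sharp-u\|_\infty\le C\kappa,\qquad|u^\sharp_a-u^\sharp_b|\le Ch\quad(a\sim_2b),
\end{equation}
and likewise for $H^*$, $L^*$ and $v^\flat$.

\begin{lemma}[Consistency]\label{lem:cons}
For $u,v\in C^\infty(E)$, $(u,v)\to\langle u,v\rangle$ in probability. For smooth $u,v\in\cX$,
\begin{align}
\|\hat Lu^\sharp-Lu\|_{-1}+\|\hat L^*v^\flat-L^*v\|_{-1}&=\OP(\kappa+N_*^{-1/2}),\label{eq:c1}\\
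(\hat Lu^\sharp-Lu,v^\flat)&=\OP(\kappa+N_B^{-1/2}+N_*^{-1}).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Let $U_{ij}$ be a fixed Hilbert-space-valued function of $(\hmu_i,\hmu_j)$. The Hoeffding decomposition gives
\begin{equation}\label{eq:hoef}
\EE\Big|\frac1{N_B^2}\sum_{i\ne j}(U_{ij}-\EE U_{ij})\Big|^2\le\frac C{N_B}\sum_{i=1,2}\EE\big|\EE[U_{12}\mid\hmu_i]\big|^2+\frac C{N_B^2}\EE|U_{12}|^2 .
\end{equation}

\emph{Step 1.} We claim that, for a deterministic kernel with $|G|\le Cw_1$,
\begin{equation}\label{eq:scal}
\iint'\hat\omega G=\iint\omega G\,d\mu\,d\mu+\OP(N_B^{-1/2}+N_*^{-1}).
\end{equation}
By \eqref{eq:w}, \eqref{eq:one} and \eqref{eq:hoef}, every such kernel satisfies $\iint'G=\iint G\,d\mu\,d\mu+\OP(N_B^{-1/2})$. Put $G'_{ab}=\omega_{ab}(G_{ab}+G_{ba})/q_a$ and $t(a)=\int G'_{ab}\,d\mu(b)$. Expanding $\hat\omega$ in $e_k=\hat q-q$ gives
\[
\iint'(\hat\omega-\omega)G=-\alpha\int(t+e_{G'})\,e_k\,d\hmu+O(\|e_k\|_{\hmu}^2).
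\]
The quadratic terms are $\OP(N_*^{-1})$ by \eqref{eq:var}. The linear term involves $\int te_k\,d\hmu=\iint't_ak_{ab}-\int tq\,d\hmu$, and both of these integrals equal $\int tq\,d\mu+\OP(N_B^{-1/2})$. This proves \eqref{eq:scal}. The choice $G_{ab}=k_{ab}u_a\bar v_a$ gives $(u,v)\to\langle u,v\rangle$.

\emph{Step 2.} Put $f=\epsilon^{-1}(I-H)u^\sharp$ and $T_{ab}=k_{ab}[\epsilon^{-1}(u^\sharp_a-u^\sharp_b)-f_a]$, so that $\int\omega_{ab}T_{ab}\,d\mu(b)=0$. Write $T=h^{-1}J+J'$, where $J_{ab}=(k_{ab}+k_{ba})(u^\sharp_a-u^\sharp_b)/(2h)$ is antisymmetric. By \eqref{eq:kw} and \eqref{eq:sharp}, $|J|+|J'|\le Cw_1$. Then
\[
(\hat Lu^\sharp-f,\bar\chi)=\iint'\hat\omega_{ab}T_{ab}\chi_a=\iint'\hat\omega\cJ(\chi),\qquad\cJ(\chi)_{ab}:=J_{ab}\frac{\chi_a-\chi_b}{2h}+J'_{ab}\chi_a .
\]
Apply \eqref{eq:scal} to $G=\cJ(\overline{v^\flat})$, for which $\iint\omega G\,d\mu\,d\mu=0$. With \eqref{eq:sharp} this proves \eqref{eq:c2}.

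For the adjoint, take $f=\epsilon^{-1}(I-H^*)v^\flat$, $J_{ab}=(k_{ab}v^\flat_a-k_{ba}v^\flat_b)/h$ and $J'_{ab}=-k_{ab}f_a$. These have the same properties. In both cases it remains to bound $\iint'\hat\omega\cJ(\chi)$ by $\OP(N_*^{-1/2})$, uniformly over $\|\chi\|_1\le1$.

\emph{Step 3.} Replacing $\hat\omega$ by $\omega$ costs at most $C\|e_k\|_{\hmu}$, by Cauchy--Schwarz and \eqref{eq:stab}. Give $\cV$ the Hilbert norm $|g|^2=\|g\|_\rho^2+h^{-2}\cE(g)$. By Lemma~\ref{lem:stab}, $\chi=Sg+\psi$ with $|g|\le C$ and $\|\psi\|\le Ch$. The contribution of $\psi$ is $h^{-1}\int\psi\,e_{h\omega T}\,d\hmu$, which is at most $C\|e_{h\omega T}\|_{\hmu}$ in modulus. Both errors are $\OP(N_*^{-1/2})$ by \eqref{eq:var}.

The contribution of $Sg$ is $N_B^{-2}\sum_{i\ne j}U_{ij}(g)$, where $U_{ij}(g)=\iint\omega\cJ(Sg)\,d\hmu_i\,d\hmu_j$. Each $U_{ij}$ is a random element of $\cV^*$ with mean zero. The forms $Q_z(g)=|Sg(z)|^2+h^{-2}\Gamma_z(g)$ are controlled by $|g|^2$, and \eqref{eq:osc} gives
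\[
|\omega\cJ(Sg)|_{ab}\le Cw_1(a,b)\min\{Q_a(g),Q_b(g)\}^{1/2}.
\]
Suppose a deterministic map $\mathcal G:E\to\cV^*$ satisfies $|\mathcal G(a)g|\le t(a)Q_a(g)^{1/2}$. Conditioning on $x_1$, and using Cauchy--Schwarz and the definition of control,
\[
\EE\Big|\int\mathcal G\,d\hmu_1\Big|^2\le\EE\Big|\int\mathcal G\,d\mu_{x_1}\Big|^2+\frac1{N_F}\int|\mathcal G|^2d\mu\le\frac{CN_B}{N_*}\int t^2d\mu .
\]
With $t$ constant, this gives $\EE|\EE[U_{12}\mid\hmu_i]|^2\le CN_B/N_*$. Conditioning on $\hmu_2$, taking $t(a)=C\int w_1(a,\cdot)\,d\hmu_2$ and using \eqref{eq:one}, it gives $\EE|U_{12}|^2\le C(N_B/N_*)^2$. So the right side of \eqref{eq:hoef} is at most $C/N_*$, which proves \eqref{eq:c1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The location of the spectrum follows from \eqref{eq:gard} and the fact that $\hat H$ is a stochastic matrix.

To prove convergence or boundedness in probability, it suffices to prove the almost sure statement along a further subsequence of any subsequence. Put all samples on one probability space. We may then assume that the event of Lemma~\ref{lem:stab} holds eventually. We may also assume that the left side of \eqref{eq:c1} tends to zero on a countable $C^2$-dense family $\mathcal C$ of smooth functions in $\cX$. By density, we may finally assume that $(u,v)\to\langle u,v\rangle$ for all $u,v\in C^\infty(E)$. Fix such a realization.

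Write $\phi\to f$ if $\|\phi-u\|\to\|f-u\|_\rho$ for all $u\in C^\infty(E)$. Inner products of sequences that converge in this sense also converge.

\emph{Compactness.} If $\|\phi\|_1$ is bounded, then $\phi\to f\in\cX^1$ along a subsequence. Indeed, by Lemma~\ref{lem:cpt} the functions $g$ of Lemma~\ref{lem:stab} converge in $L^2$ along a subsequence to some $f\in\cX^1$. For smooth $u$ with cellwise mean $u^\circ$,
\[
\|\phi-u\|\le\|\phi-Sg\|+\|S(g-u^\circ)\|+\|Su^\circ-u\|\le C\|f-u\|_\rho+o(1),
\]
because $\nu_z$ is supported within $O(h+\eta)$ of $z$. Approximating $f$ by smooth functions gives $\phi\to f$.

\emph{Closedness.} Suppose in addition that $\sigma'\to\sigma$ in $\mathbb C$ and $((\hat L-\sigma')\phi,v^\flat)\to\langle f',v\rangle$ for all $v\in\mathcal C$, with $f'\in\cX$. By \eqref{eq:c1}, $(\hat L\phi,v^\flat)=(\phi,\hat L^*v^\flat)\to\langle f,L^*v\rangle$. Since $f\in\cX^1$ and $\mathcal C$ is dense in $\cX^1$, the function $f$ lies in the domain of $L$ and $(L-\sigma)f=f'$.

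\emph{Resolvent bound.} Eventually
\begin{equation}\label{eq:res}
\|\phi\|_1\le C'\|(\hat L-\sigma)\phi\|_{-1}\qquad\text{for all }\phi\text{ and all }\sigma\in\partial\mathsf D,
\end{equation}
where $C'$ may depend on the realization. Otherwise, along a subsequence, there are $\|\phi\|_1=1$ and $\sigma'\to\sigma\in\partial\mathsf D$ with $\|(\hat L-\sigma')\phi\|_{-1}\to0$. By \eqref{eq:gard}, $\|\phi\|\ge c$. A limit point $f$ is then nonzero and satisfies $Lf=\sigma f$, a contradiction. Consequently $\hat\Pi=\frac1{2\pi i}\oint_{\partial\mathsf D}(\sigma-\hat L)^{-1}d\sigma$ and $\hat L\hat\Pi$ are uniformly bounded from $\|\cdot\|_{-1}$ to $\|\cdot\|_1$.

\emph{Projections.} For smooth $u\in\cX$ and $\sigma\in\partial\mathsf D$, the three facts above give $(\sigma-\hat L)^{-1}u\to(\sigma-L)^{-1}u$. By dominated convergence, $(\hat\Pi u,v)\to\langle\Pi u,v\rangle$ for smooth $v$. By compactness, $\hat\Pi u\to\Pi u$. Since $\Pi$ maps the smooth functions onto its finite-dimensional range, eventually $\operatorname{rank}\hat\Pi\ge m:=\operatorname{rank}\Pi$.

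Suppose that $\operatorname{rank}\hat\Pi>m$ infinitely often. Schur triangularization gives $m+1$ orthonormal vectors in $\operatorname{ran}\hat\Pi$ that span an $\hat L$-invariant space. They are bounded in $\|\cdot\|_1$, and the matrix of $\hat L$ in this basis is bounded. By compactness and closedness, they converge along a subsequence to an orthonormal basis of an $L$-invariant space of dimension $m+1$. The spectrum of $L$ on that space lies in $\overline{\mathsf D}$, which contradicts the definition of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By the preceding proof, the best constant in \eqref{eq:res} is $\OP(1)$. By duality the same holds for $\hat L^*$. Put $\varrho=\kappa+N_*^{-1/2}$. The space $\operatorname{ran}\Pi$ is finite-dimensional and consists of smooth functions. On it, the linear map $\mathcal Ru=\hat Lu^\sharp-(Lu)^\sharp$ has norm $\OP(\varrho)$ into $\|\cdot\|_{-1}$, by \eqref{eq:sharp} and \eqref{eq:c1}. For $u\in\operatorname{ran}\Pi$ and $u_\sigma=(\sigma-L)^{-1}u$,
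\[
(\sigma-\hat L)^{-1}u^\sharp-u_\sigma^\sharp=(\sigma-\hat L)^{-1}\mathcal Ru_\sigma .
\]
Integrating over $\partial\mathsf D$ gives $\|\hat\Pi u^\sharp-u^\sharp\|_1=\OP(\varrho)$. With \eqref{eq:sharp}, this proves \eqref{eq:vec} and its energy version. In the same way, $\|\hat\Pi^*v^\flat-v^\flat\|_1=\OP(\varrho)$ for $v\in\operatorname{ran}\Pi^*$.

Let $(u_j)$ and $(v_j)$ be dual bases of $\operatorname{ran}\Pi$ and $\operatorname{ran}\Pi^*$. The matrix $(\hat\Pi u_j^\sharp,v_l^\flat)$ tends to the identity, so with high probability the $\hat\Pi u_j^\sharp$ form a basis of $\operatorname{ran}\hat\Pi$. Let $\Lambda$ be the matrix of $L$ in the basis $(u_j)$, and $\hat\Lambda$ that of $\hat L$ in the basis $(\hat\Pi u_j^\sharp)$. Then $\sum_i(\hat\Lambda-\Lambda)_{ij}\hat\Pi u_i^\sharp=\hat\Pi\mathcal Ru_j$. By \eqref{eq:c2},
\[
(\hat\Pi\mathcal Ru_j,v_l^\flat)=(\mathcal Ru_j,v_l^\flat)+(\mathcal Ru_j,\hat\Pi^*v_l^\flat-v_l^\flat)=\OP(\kappa+N_B^{-1/2}+N_*^{-1})+\OP(\varrho^2).
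\]
Hence $\hat\Lambda-\Lambda=\OP(\kappa+N_B^{-1/2}+N_*^{-1})$. Taking traces gives \eqref{eq:val}. In the semisimple case $\Lambda=\lambda I$, so the bound holds for each eigenvalue.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
The perturbed weights are symmetric and differ from $k$ by at most $C\tau w_2$. By \eqref{eq:deg}, the quantities $\hat q,\hat\omega,\hat D$ change by $O(\tau)$. So $(\phi,\chi)$ changes by at most $C\tau\|\phi\|\|\chi\|$. By \eqref{eq:stab}, the form $(\hat L\phi,\chi)$ changes by at most $C\tau\|\phi\|_1\|\chi\|_1$, and the new energy norm is equivalent to the old one. Thus \eqref{eq:gard} persists, and Lemma~\ref{lem:cons} holds with $\kappa+\tau$. The two preceding proofs apply unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:D}

\begin{proof}[Proof of (i)]
Let $X$ count the indices $i$ for which $z_{i,1}$ has no $\sim_1$-neighbor in another sampled fibre. Conditionally on either $z_{i,1}$ or the $j$-th fibre, $j\ne i$, the probability that this fibre contains such a neighbor is at most $Ch^d\min\{1,N_F\eta^n\}=CN_*/N_B$. Hence $\EE X\ge N_B(1-CN_*/N_B)^{N_B}\ge N_B^{3/4}$ if $c_0$ is small.

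Resampling one fibre changes $X$ by at most one plus the number of points $z_{i,1}$ adjacent to the old or the new fibre. This number has second moment at most $C(1+N_*)^2$. The Efron--Stein inequality gives $\operatorname{Var}X\le CN_B(1+N_*)^2=o((\EE X)^2)$. So $X>0$ with high probability.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $h\to0$ and set
\[
N_B=\lceil h^{-3}\rceil,\qquad Q=\lceil h^{-2}\rceil,\qquad\eta=Q^{-N_B^2-1},\qquad N_F=\eta^{-2}.
\]
Then $N_*\ge1/h\gg\log N_B$. Fix $R>0$. By Chernoff bounds, with high probability every base ball of radius $Rh$ contains $\asymp N_Bh^2$ base points, and every arc of length $R\eta$ in a sampled fibre contains $\asymp N_F\eta$ points. Using this for a few values of $R$, the graph is connected and $c\le\hat q,\hat D\le C$.

Choose oriented angle coordinates $\vartheta$ on the sampled fibres. Each $P_{x_jx_i}$ is a rotation by some angle $\vartheta_{ij}$. By Dirichlet's simultaneous approximation theorem, there is an integer $1\le l\le Q^{N_B^2}$, depending only on the base points, such that every $l\vartheta_{ij}$ is within $2\pi/Q$ of $2\pi\mathbb Z$. The vector $\phi=\exp(\sqrt{-1}\,l\vartheta)$ changes by at most $2\pi/Q+l\eta\le Ch^2$ along any edge. So $(\hat L\phi,\phi)\le C\epsilon$.

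Given the base points, the entries of $\phi$ are independent and uniform on the unit circle. Hence $\min_{s\in\mathbb C}\|\phi-s\|\ge c$ with high probability. The kernel is symmetric here, so the second smallest eigenvalue of $\hat L$ is $O(\epsilon)$. But the connection is bracket generating, so $0$ is a simple isolated eigenvalue of $L_0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $f$ and $T$ from Step 2 of Lemma~\ref{lem:cons}, and put $G=hT$. Since $\alpha=0$, we have $\int G_{ab}\,d\mu(b)=0$ and $\hat q\,(\hat Lu-f)=h^{-1}e_G$. Let $a\in F_x$ and $y=\exp_x(h\xi)$. Expand $u$ to first order. The vertical term is odd and integrates to $o(1)$, so
\[
h^d\int G_{ab}\,d\mu_y(b)=-\frac{d\mu_x}{d\mathrm{vol}_{F_x}}(a)\,\big(\nabla^Hu(a)\cdot\xi\big)\int K(|\xi|^2,|\zeta|^2)\,d\zeta+o(1).
\]
Thus $\EE|\int G_{ab}\,d\mu_{x_j}(b)|^2\ge ch^{-d}$ for $a$ in a fixed open set. For such $a$, Cauchy--Schwarz on each fibre gives $\int|G_{ab}|^2d\mu(b)\ge ch^{-d}\eta^{-n}$. The identity in \eqref{eq:one} now shows that $\EE\|e_G\|_{\hmu}^2\ge c/N_*$.

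Condition on $z_{1,1}$ and apply Lemma~\ref{lem:bern} on the other fibres, with $m=1$, to the positive and negative parts of the real and imaginary parts of $G(z_{1,1},\cdot)$. This gives $\mathbb P(|e_G(z_{1,1})|>t)\le Ce^{-ct^2N_*}$ for $t\le1$. Also $|e_G|\le Ch^{-d}\eta^{-n}$ always. By Jensen's inequality and Assumption~\ref{as:S}, $\EE\|e_G\|_{\hmu}^4\le C/N_*^2$. The Paley--Zygmund inequality gives $\|e_G\|_{\hmu}\ge cN_*^{-1/2}$ with probability at least $c$. This proves the first bound, because $Hu-\hat Hu=he_G/\hat q$.

For the second bound, use
\[
\hat Lu-\lambda u=(\hat L-\lambda)(u-\hat\Pi u)+\hat\Pi(\hat Lu-\lambda u).
\]
By Cauchy--Schwarz, $\|\hat L\phi\|\le Ch^{-1}\|\phi\|_1$ for all $\phi$. The last term above is $\OP(N_*^{-1/2})$ by \eqref{eq:c1} and \eqref{eq:res}, and $\|f-\lambda u\|\le C\kappa$. Multiplying by $h$, we obtain
\[
\|e_G\|_{\hmu}\le C\|u-\hat\Pi u\|_1+\OP(hN_*^{-1/2}),
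\]
and the claim follows.
\end{proof}

\end{document}
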